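\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ptl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kelvin's problem in thin slabs]{Kelvin's problem in thin slabs and in the product\\ of a compact manifold with the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that right prisms over regular hexagons give the least-area division of a slab of thickness $h$ into cells of volume $v\ge 4h^3$, and that no other periodic division does as well. For large $v$, the same holds in $M\times\rr^2$ for every compact Riemannian manifold $M$.
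\end{abstract}

\maketitle

\section{Introduction}

\emph{Kelvin's problem} asks how to divide a space into cells of equal volume with walls of least area. We study it in $M\times\rr^2$, where $M$ is a compact connected Riemannian manifold with smooth, possibly empty, boundary. The case of most interest is $M=[0,h]$, which describes a foam between two parallel plates. The plates do not count as walls, and a partition is measured by its \emph{wall density}, the area of the walls per unit volume. We prove the following.

\begin{theorem}\label{th:main}
There is a constant $v_0>0$, depending only on $M$, such that the following holds for all $v\ge v_0$.
\begin{enumerate}
\item Every partition of $M\times\rr^2$ into cells of volume at most $v$ has wall density at least $12^{1/4}(|M|/v)^{1/2}$.
\item A periodic partition of this kind attains the bound if and only if its cells are the sets $M\times H$, where $H$ runs over a tiling of the plane by regular hexagons of area $v/|M|$.
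\end{enumerate}
For the slab $[0,h]\times\rr^2$ one can take $v_0=4h^3$.
\end{theorem}

The cells are not assumed to be convex, connected or congruent, nor to reach the plates. For cells of unit volume the theorem covers all slabs of thickness up to $4^{-1/3}\approx0.63$, whereas the conclusion is false for thickness $1.5$ or more, see Remark~\ref{rem:sharp}.

The problem was posed in $\rr^3$ by Kelvin \cite{kelvin}, whose candidate was beaten by Weaire and Phelan \cite{wp}. It is not settled here in that setting; for its restriction to parallelohedra see Hales and Song \cite{hs}. In the plane, the regular hexagonal tiling was shown to be optimal by Fejes T\'oth \cite{ft43} among convex cells and by Hales \cite{hales} in general. Quantitative versions are due to Caroccia and Maggi \cite{cm} and to Caroccia, DeMason and Maggi \cite{cdm}. Partitions of a slab were considered by Fejes T\'oth \cite{ft64}, who imposed two layers of cells as in the comb of the bees, and the loss of the two-dimensional structure of a foam as the plates move apart was studied by Cox, Weaire and Vaz \cite{cwv}. To our knowledge, the optimal partition had not been determined for any slab, however thin. For a single region, Ritor\'e and Vernadakis \cite{rv} and, independently, Gonzalo \cite{gonzalo} proved that large isoperimetric sets in $M\times\rr^k$ are products of $M$ with a ball when $M$ is closed, extending a result of Duzaar and Steffen \cite{ds} for $k=1$. Analogous statements are known for the nonlinear Schr\"odinger energy \cite{ttv} and for the fractional perimeter \cite{seo}.

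Our guiding idea is that of \cite{rv}. There the Euclidean factor is rescaled so that $M$ becomes thin, a set is replaced by the volumes of its Euclidean sections, and the first eigenvalue of $M$ is shown to outweigh what can be gained by letting those volumes vary. Minimizers are then exact products, and not only approximate ones. The symmetrization and the compactness argument of \cite{rv} are not available for infinitely many cells. Nor can Hales's theorem simply be applied to each section: it loses a term of first order in the variation of the areas of the cells, while tilting the walls costs only a term of second order. We therefore prove in Theorem~\ref{thm:planar} a honeycomb inequality whose loss is of second order, and in which the perimeter of each cell may carry its own weight. The scheme of its proof comes from \cite{ft43} and \cite{hales}: Euler's formula, the truncated areas between edges and chords, the reflection of concave edges and the removal of small faces are all taken from there. The inequality for a single face, Proposition~\ref{prp:hex}, is new and is proved from scratch. Its closest predecessors are the hexagonal isoperimetric inequality of \cite{hales} and its refinement in \cite{cdm}, which have no weights and give no growth beyond unit area. In Lemma~\ref{lem:stable} the spectral gap of $M$ is turned into one vector field for each cell, and these fields absorb the loss.

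\bigskip

We write $|E|$ for the volume of a set, $P(E)$ for its perimeter relative to the interior of the ambient space, and $P(E;U)$ for its perimeter in an open set $U$; see \cite{maggi} for these notions. Let $T(R)$ be the product of $M$ with the open disc of radius $R$ about the origin. A \emph{partition} is a countable family of disjoint sets $E_i$ of positive volume and locally finite perimeter, the \emph{cells}, which cover $M\times\rr^2$ up to a null set. Its wall density is
\[
\liminf_{R\to\infty}\frac{W(R)}{|T(R)|},\qquad W(R)=\frac12\sum_iP(E_i;T(R)).
\]
The partition is \emph{periodic} if its cells are bounded and are permuted, with finitely many orbits, by a lattice of translations of $\rr^2$. If $I$ indexes one cell from each orbit, the wall density is then $\frac12\sum_{I}P(E_i)/\sum_I|E_i|$. The same terms are used for partitions of the plane, where null cells are also allowed.

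Put $\al=12^{1/4}=1.86120\ldots$, so that the regular hexagon of unit area has perimeter $2\al$. For $A\ge0$ define
\[
\phi(A)=\begin{cases}A-1,&A\le3/2,\\[2pt] 1-\dfrac1{4(A-1)},&A\ge3/2,\end{cases}
\qquad
G(A)=\begin{cases}\al(3A-A^2),&A\le3/2,\\[2pt] 9\al/4,&A\ge3/2,\end{cases}
\]
and $\Psi(A)=(A-1)\phi(A)\ge0$. The function $\phi$ is concave, strictly increasing and $1$-Lipschitz, with values in $[-1,1)$. The function $G$ is concave, non-decreasing and $3\al$-Lipschitz, and it is subadditive because $G(0)=0$. Moreover
\begin{equation}\label{eq:G}
G(A)=\al\big(1+A-\Psi(A)\big),\qquad 2\al\min\{1,A\}\le G(A)\le2\al\sqrt A.
\end{equation}
The last inequality comes from the identity $2u-3u^2+u^4=u(u+2)(u-1)^2$. To a weight $\beta\in[4/5,1]$ we attach the number
\[
\mu(\beta)=1-\tfrac{15}8(1-\beta)\in[5/8,\beta].
\]

The regular $k$-gon of unit area has perimeter $p_k=2\sqrt{k\tan(\pi/k)}$. These numbers decrease to $2\sqrt\pi=3.54490\ldots$, and we shall need the values
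\begin{gather*}
p_3=4.55901\ldots,\qquad p_4=4,\qquad p_5=3.81193\ldots,\\
p_6=2\al=3.72241\ldots,\qquad p_7=3.67206\ldots,\qquad p_9=3.61979\ldots
\end{gather*}
Plane curves are always piecewise $C^1$. The \emph{signed area} of an oriented arc is that of the closed curve obtained by returning along its chord.

\begin{lemma}\label{lem:classical}
\mbox{}
\begin{enumerate}
\item A closed curve of length $L$ and signed area $A$ satisfies $4\pi|A|\le L^2$.
\item An arc of length $L$, with chord of length $\ell$ and signed area $x$, satisfies $2\pi|x|\le L^2$ and $6x^2\le L^3(L-\ell)$.
\item A closed polygon with $k\ge3$ sides, length $\ell$ and signed area $A$ satisfies $p_k^2|A|\le\ell^2$. Among simple polygons, only the regular ones give equality.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the isoperimetric inequality, and the first half of (2) follows by applying it to the arc together with its mirror image in the chord. For the second half, parametrize the arc $(\gamma_1,\gamma_2)$ by length, with the chord on the first axis. Then
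\[
|x|\le\int_0^L|\gamma_2|\,ds=\int_0^L\big(\tfrac L2-s\big)\,|\gamma_2|'\,ds,\qquad
\int_0^L(\gamma_2')^2\,ds\le L-\frac{\ell^2}L\le2(L-\ell),
\]
and the Cauchy--Schwarz inequality gives the claim. Part (3) is classical for simple polygons. A polygon in general position splits at a crossing into two polygons with fewer sides, and both lengths and signed areas add up. So the general case follows by induction on $k$ and continuity.
\end{proof}

\section{A weighted hexagonal isoperimetric inequality}

In this section $\gamma$ is a positively oriented Jordan curve of length $L$ enclosing an area $A$, and divided by $k\ge2$ \emph{vertices} into $k$ \emph{edges}. For an edge $e$, let $L_e$ be its length, $\ell_e$ the length of its chord and $x_e$ its signed area. The chords form a closed polygon of length $\ell=\sum\ell_e$ and signed area $A-\sum x_e$. Let $\tau(x)$ be the point of $[-1/4,1/4]$ closest to $x$, and set
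\[
\sg_+=\sum_{x_e>0}\tau(x_e),\qquad \sg_-=\sum_{x_e<0}|\tau(x_e)|,\qquad \sg=\sg_+-\sg_-.
\]
Since $|\tau(x)|\le\frac12\sqrt{|x|}$, Lemma~\ref{lem:classical}(2) gives
\begin{equation}\label{eq:dido}
\al\sum_e|\tau(x_e)|\le\frac{\al}{\sqrt{8\pi}}\,L\le\frac38\,L.
\end{equation}
Reflecting in its chord every edge with $x_e<0$, and using Lemma~\ref{lem:classical}(1), we obtain
\begin{equation}\label{eq:reflect}
L^2\ge4\pi(A+2\sg_-).
\end{equation}

\begin{lemma}\label{lem:rough}
We have
\[
L-\al\sg_-\ge\min\{2\sqrt{\pi A},\,5\},\qquad
\tfrac45L-\al\sg_-\ge\tfrac45\min\{2\sqrt{\pi A},\,3.7\}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be $1$ or $4/5$, and let $l\le L$ be the corresponding minimum. Suppose first that $L+l\le13.5\,\beta$. As $13.5\,\al<8\pi$, inequality \eqref{eq:reflect} yields
\[
\al\sg_-\le\frac{\al}{8\pi}(L^2-l^2)\le\beta(L-l).
\]
Otherwise $L>8.5$ if $\beta=1$, and $L>7.1$ if $\beta=4/5$. Then $\beta L-\al\sg_-\ge(\beta-\frac38)L>\beta l$ by \eqref{eq:dido}.
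\end{proof}

\begin{proposition}\label{prp:hex}
Assume that
\begin{equation}\label{eq:notsmall}
\sqrt A\ge\frac{6-k}8.
\end{equation}
Then, for every $\beta\in[4/5,1]$,
\begin{equation}\label{eq:hex}
\beta L+\al\sg+\frac{k-6}{16}\ge\mu(\beta)\,G(A).
\end{equation}
For $\beta=1$, equality holds only if $\gamma$ is a regular hexagon of unit area whose vertices are its six corners.
\end{proposition}

\begin{proof}
Write $u=\sqrt A$ and $\delta=(6-k)/16$, so that $\delta\le\min\{u/2,1/4\}$. Both sides of \eqref{eq:hex} are affine in $\beta$, and it is enough to treat $\beta=4/5$ and $\beta=1$.

Let $\beta=4/5$. By Lemma~\ref{lem:rough}, the left side of \eqref{eq:hex} is at least one of the numbers
\[
\big(\tfrac85\sqrt\pi-\tfrac12\big)u>2.33\,u>\tfrac58\cdot2\al u,\qquad
2.96-\tfrac14>\tfrac58\cdot\tfrac94\al,
\]
and each of them exceeds $\frac58G(A)$.

Now let $\beta=1$, and suppose that
\[
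D=L+\al\sg-\delta-G(A)\le0.
\]
We shall see that $\gamma$ is the regular hexagon of unit area, for which $D=0$.

\smallskip
\emph{Step 1: no positive area is truncated.} Since $G(A)+\delta<5$, Lemma~\ref{lem:rough} gives
\begin{equation}\label{eq:step1}
2\sqrt\pi\,u+\al\sg_+\le G(A)+\delta.
\end{equation}
For $A\le3/2$ we have
\[
G(A)-2\sqrt\pi\,u=(2\al-2\sqrt\pi)\,u-\al u(u+2)(u-1)^2.
\]
This is less than $0.178$ if $u\le1$, and less than $0.178\,u-5(u-1)^2<0.18$ if $u\ge1$. For $A\ge3/2$ the difference $G(A)-2\sqrt\pi\,u$ is decreasing. Hence $\al\sg_+\le0.43$ and $\sg_+<0.232$. In particular $x_e<1/4$ for all $e$, so that $\sum x_e\le\sg<0.232$.

Inequality \eqref{eq:step1} also gives $G(A)/u\ge2\sqrt\pi-\frac12>3.04$. On $(0,0.62]$ the function $G(u^2)/u=\al(3u-u^3)$ is less than $3.02$, and so $u>0.62$. We may therefore define $b>0$ by
\[
b^2=A-\sg.
\]
The polygon of chords has signed area at least $b^2$. It follows that $k\ge3$, $\delta\le3/16$ and $\ell\ge p_kb$. By \eqref{eq:G},
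\begin{align}
D&=L-\delta-\al(1+b^2)+\al\Psi(A)\label{eq:D1}\\
&=(L-\ell)+(\ell-p_kb)+(p_k-2\al)b-\delta-\al(b-1)^2+\al\Psi(A).\label{eq:D2}
\end{align}

\smallskip
\emph{Step 2: bounds for $b$.} From \eqref{eq:D1} and $L\ge2\sqrt\pi\,u$ we get
\[
\al b^2+\delta\ge2\sqrt\pi\,u-\al+\al\Psi(u^2).
\]
The right side increases with $u$. Indeed, this is clear for $u\ge1$, and for $u\le1$ its derivative is $2\sqrt\pi-4\al u(1-u^2)>0$. Its value at $u=0.62$ exceeds $1.04$. Thus
\begin{equation}\label{eq:blow}
b>0.67,\qquad\text{and}\qquad b>0.72\quad\text{if }k\ge5.
\end{equation}

If $L\ge7.2$, then \eqref{eq:dido} gives $D\ge4.5-\frac3{16}-\frac94\al>0$. Hence $L<7.2$. By \eqref{eq:reflect} and the bound $G(A)-\al A/2\le25\al/16<2.91$, we have
\[
0\ge D>H(L)-2.91-\delta,\qquad H(L)=L-\frac{\al L^2}{8\pi}.
\]
The function $H$ is concave, with $H(4.25)>2.91$, $H'>1/4$ on $[4.25,5]$, and $H(7.2)>3.3$. Consequently $L<4.25+4\max\{\delta,0\}$. Dividing by $p_k$, which exceeds $2\sqrt\pi$ when $k\ge6$, we find in all cases that
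\begin{equation}\label{eq:bup}
b<1.2.
\end{equation}
If $k\le4$ and $b\ge1$, then \eqref{eq:D2} gives $D\ge0.277-0.04\,\al-\frac3{16}>0$. So one of the following holds:
\[
\text{(a)}\quad 0.67<b\le1,\ \ \delta\le\tfrac3{16};\qquad\qquad
\text{(b)}\quad 1<b<1.2,\ \ \delta\le\tfrac1{16}.
\]
In case (a) we have $A=b^2+\sg<1.24$. In case (b), \eqref{eq:step1} gives $2\sqrt\pi\,u<4.26$. In both cases $A<3/2$, and hence $\Psi(A)=(A-1)^2$.

\smallskip
\emph{Step 3: the cost of curved edges.} By \eqref{eq:D1}, $L\le\bar L:=\al(1+b^2)+\delta$. Fix an edge $e$. The chords of the other edges form an arc of signed area at least $b^2$, so $\ell-\ell_e\ge\sqrt{2\pi}\,b$ by Lemma~\ref{lem:classical}(2). Therefore $L_e\le\bar L-\sqrt{2\pi}\,b$. The other half of Lemma~\ref{lem:classical}(2) and the Cauchy--Schwarz inequality now give
\[
\sg^2\le\Big(\sum_e|x_e|\Big)^2\le\frac16\Big(\sum_eL_e^3\Big)(L-\ell)\le\frac16\,\bar L\,\big(\bar L-\sqrt{2\pi}\,b\big)^2(L-\ell).
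\]
Replace $\delta$ in $\bar L$ by its upper bound in (a) or (b). Then, as functions of $b\in(0,1.2]$, the quotient $\bar L/(b^2+2b)$ is decreasing and $\bar L-\sqrt{2\pi}\,b$ is convex. Evaluating at the endpoints, we see that they are at most $1.613$ and $1.404$ in case (a), and at most $1.262$ and $1.596$ in case (b). Both $1.613\cdot1.404^2$ and $1.262\cdot1.596^2$ are less than $3.22$. Hence
\begin{equation}\label{eq:theta}
\frac{\al\,\sg^2}{b^2+2b}\le\theta\,(L-\ell),\qquad \theta=\frac{3.22\,\al}6<1.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $(b-1)(b+1)=(A-1)-\sg$ and $(b+1)^2=1+(b^2+2b)$. So the Cauchy--Schwarz inequality gives
\[
(b-1)^2\le(A-1)^2+\frac{\sg^2}{b^2+2b}.
\]
Inserting this and \eqref{eq:theta} in \eqref{eq:D2}, we obtain
\begin{equation}\label{eq:final}
0\ge D\ge(1-\theta)(L-\ell)+(\ell-p_kb)+\Big[(p_k-2\al)\,b+\frac{k-6}{16}\Big].
\end{equation}
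The bracket is positive unless $k=6$. For $k=3,4,5$ this follows from \eqref{eq:blow}, since $p_k-2\al$ exceeds $0.83$, $0.27$ and $0.089$, respectively. For $k\ge7$ it follows from \eqref{eq:bup}, since $2\al-p_k$ is less than $0.051$ for $k=7$, less than $0.103$ for $k=8,9$, and less than $0.178$ for $k\ge10$.

Thus $k=6$, $L=\ell$ and $\ell=p_6b$. The edges are segments, $\sg=0$, $b=u$, and $\gamma$ is a regular hexagon. Finally $D=\al u(u+2)(u-1)^2$, which forces $u=1$.
\end{proof}

\section{Weighted planar clusters}

We now add up \eqref{eq:hex} over the faces of a cluster. With all weights equal to $1$, the next result contains the inequality of Hales \cite{hales} for finite clusters, by \eqref{eq:G}.

\begin{theorem}\label{thm:planar}
Let $F_1,\dots,F_q\subset\rr^2$ be disjoint sets of finite area and perimeter, let $F_0$ be the complement of their union, and let $\beta_1,\dots,\beta_q\in[4/5,1]$. Then
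\begin{equation}\label{eq:planar}
J:=P(F_0)+\sum_{i=1}^q\Big(\beta_iP(F_i)-\mu(\beta_i)\,G(|F_i|)\Big)\ge0.
\end{equation}
\end{theorem}

We put $\beta_0=1$ and call the sets $F_i$, including $F_0$, \emph{chambers}. They form a \emph{network} if they are open, all but $F_0$ are bounded, and their boundaries make up a locally finite union of embedded arcs and closed curves with two properties: each of these \emph{edges} separates two different chambers, and edges meet only at their endpoints, three at a time. The components of the chambers are the \emph{faces}.

The three chambers at a vertex are distinct. Hence the boundary of a face is a disjoint union of Jordan curves, each of which contains either no vertex or at least two. On every closed edge we choose two points and treat them as vertices. A bounded face has one \emph{outer} boundary curve. All the remaining boundary curves, including those of the unbounded face, are called \emph{inner}.

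\begin{lemma}\label{lem:merge}
Suppose that an outer curve $\gamma$ of a network violates \eqref{eq:notsmall}. Give the disc bounded by $\gamma$ to the chamber lying outside a longest edge of $\gamma$. The result is a network with fewer faces and a strictly smaller value of $J$.
\end{lemma}

\begin{proof}
Here $2\le k\le5$ and $A<1/4$. Only the claim about $J$ needs proof. Let $\gamma$ be the outer curve of a face $f$ of $F_i$, and let $F_j$ be the receiving chamber.

Any other face $f'$ in the disc satisfies $P(f')\ge2\sqrt{\pi|f'|}\ge3\al|f'|$. As $G$ is $3\al$-Lipschitz and $\mu(\beta)\le\beta$, the disappearance of the weighted perimeter of $f'$ pays for the loss of its area. Neither the disappearance of the inner curves of $f$ nor the growth of $|F_j|$ increases $J$.

Along $\gamma$ the weight $\beta_i$ is replaced by $\beta_j$, and an edge of length at least $L/k$ is erased. This changes the weighted length by at most
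\[
(\beta_j-\beta_i)L-\frac{2\beta_j}kL\le-\Big(\beta_i-1+\frac2k\Big)L.
\]
The loss of the area of $f$ costs at most $3\al\mu(\beta_i)A$. Since $L\ge2\sqrt{\pi A}$ and $\sqrt A<(6-k)/8$, it remains to check that
\[
2\sqrt\pi\Big(\beta_i-1+\frac2k\Big)>\frac{3\al}8\,\mu(\beta_i)(6-k).
\]
Both sides are affine in $\beta_i$. For $\beta_i=1$ the inequality follows from $k(6-k)\le9$ and $27\al/8<4\sqrt\pi$. For $\beta_i=4/5$ it follows from $15\al/8<2\sqrt\pi$ and $\frac2k-\frac15>\frac{6-k}8$, which holds for $k=2,3,4,5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We first reduce to networks. After intersecting $F_1,\dots,F_q$ with a suitable large disc, which changes $J$ as little as we wish, we may assume that they lie well inside a square. By Braides, Conti and Garroni \cite{bcg}, a partition of a square into finitely many sets of finite perimeter is an $L^1$ limit of polygonal partitions in such a way that the weighted length of the interfaces converges. We give to $F_0$ the complement of a slightly smaller square, chosen by Fubini's theorem so that the added length tends to zero. We also give to $F_0$ a tiny square around each point where four or more segments meet. It is thus enough to prove \eqref{eq:planar} for networks. By repeated use of Lemma~\ref{lem:merge}, we may further assume that every outer curve satisfies \eqref{eq:notsmall}.

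Let $k_\gamma$ be the number of vertices on a boundary curve $\gamma$. We claim that
\begin{equation}\label{eq:euler}
\sum_{\gamma\text{ outer}}(k_\gamma-6)\le0.
\end{equation}
Ignore for a moment the points chosen on the closed edges. Let $V$ be the number of vertices, so that $3V/2$ edges are not closed. Let $n_{\rm out}$ and $n_{\rm in}$ be the numbers of outer and inner curves. Euler's formula reads $V-3V/2+n_{\rm out}-n_{\rm in}=0$. Every vertex lies on three boundary curves, and so
\[
\sum_{\gamma\text{ outer}}(k_\gamma-6)=-\sum_{\gamma\text{ inner}}(k_\gamma+6).
\]
A closed edge is both an outer curve and an inner curve. It contributes $-6$ to the right side, while its two chosen points add only $2$ to the left side. This proves \eqref{eq:euler}.

Orient every boundary curve so that its face lies on the left, and let $\sg_\gamma$ be the sum of the numbers $\tau(x_e)$ over its edges. Each edge is traversed once in each direction and $\tau$ is odd. Hence $\sum_\gamma\sg_\gamma=0$. Let $\gamma$ be a boundary curve, of length $L_\gamma$, of a face $f$ of $F_i$. If $\gamma$ is inner, the estimate \eqref{eq:dido}, which does not depend on the orientation, gives
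\begin{equation}\label{eq:inner}
\beta_iL_\gamma+\al\sg_\gamma>0.
\end{equation}
If $\gamma$ is outer, it encloses an area of at least $|f|$, and Proposition~\ref{prp:hex} gives
\begin{equation}\label{eq:outer}
\beta_iL_\gamma+\al\sg_\gamma+\frac{k_\gamma-6}{16}\ge\mu(\beta_i)\,G(|f|)\ge0.
\end{equation}
Adding these inequalities, and using \eqref{eq:euler} and the subadditivity of $G$, we obtain \eqref{eq:planar}.
\end{proof}

\begin{corollary}\label{cor:periodic}
Let $\{F_i\}$ be a periodic partition of the plane, let $I$ index one cell from each orbit, and let $\beta_i\in[4/5,1]$ for $i\in I$. Then
\begin{equation}\label{eq:periodic}
\sum_{i\in I}\beta_iP(F_i)\ge\sum_{i\in I}\mu(\beta_i)\,G(|F_i|).
\end{equation}
If all weights and all areas equal $1$ and equality holds, then $\{F_i\}$ is a tiling by regular hexagons.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:planar} to the translates of the cells $F_i$, $i\in I$, by an $n\times n$ block of lattice vectors. The boundary of their union is contained in the boundaries of $O(n)$ cells. Dividing by $n^2$ and letting $n\to\infty$ gives \eqref{eq:periodic}.

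Assume now that we are in the equality case. Any modification of the partition in a bounded set can be repeated along a sparse sublattice. By \eqref{eq:periodic} for that sublattice, it cannot decrease $\sum_i\big(P(F_i)-G(|F_i|)\big)$, the sum being taken over the cells involved. As $G$ is Lipschitz, the partition minimizes length up to a constant times the area that is exchanged. For such almost minimizers, the regularity theorem for planar clusters states that the boundaries form a locally finite union of $C^{1,1}$ curves meeting in threes at $120$ degrees. See \cite[\S5]{clm}; the result is local, and only finitely many cells meet a given disc.

The partition is therefore a network with no exterior chamber. By Lemma~\ref{lem:merge}, all its outer curves satisfy \eqref{eq:notsmall}. Pass to the quotient torus of a sublattice so sparse that the closure of every cell embeds in it. Euler's formula takes the same form as before, so \eqref{eq:euler} holds on this torus. Adding \eqref{eq:inner} and \eqref{eq:outer}, we see that there are no inner curves and that equality holds in \eqref{eq:outer} for every face. By Proposition~\ref{prp:hex}, every face is a regular hexagon of unit area, and so it is a whole cell.
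\end{proof}

\section{Strict stability of constant sections}

In this section we compare a cell with the product that has the same volume. A bar denotes the mean value over $M$, and $\la_1(M)$ is the first positive eigenvalue of the Laplacian, with Neumann conditions if $\ptl M\ne\emptyset$.

Given an integrable function $A\colon M\to[0,\infty)$, let $\psi_A$ solve
\[
\Delta\psi_A=\phi(A)-\overline{\phi(A)}
\]
with Neumann conditions. The right side is bounded by $2$, and so $\psi_A\in C^1(M)$. We say that $M$ is \emph{thin} if
\begin{equation}\label{eq:thin}
\la_1(M)\ge4\pi^2,\qquad\text{and}\qquad|\nabla\psi_A|\le\frac29\quad\text{whenever }\bar A\le1.
\end{equation}

\begin{lemma}\label{lem:thin}
Every $M$ becomes thin when its distances are multiplied by a sufficiently small number $t$. The interval $[0,h]$ is thin for $h\le1/2$.
\end{lemma}

\begin{proof}
By the $W^{2,p}$ estimates for the Neumann problem, there is a constant $\Gamma$ such that $\|\nabla\psi\|_\infty\le\Gamma\|\Delta\psi\|_\infty$ for its solutions. Scaling replaces $\Gamma$ by $t\Gamma$ and $\la_1$ by $\la_1/t^2$. This proves the first claim.

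For the interval, $\la_1=\pi^2/h^2\ge4\pi^2$. The tangent line to the concave function $\phi$ at $9/4$ gives $\phi(A)\le0.44+0.16A$. Let $B\subset[0,h]$ have length $sh$. Using $\phi\ge-1$ and $\int A\le h$, we get
\[
\int_B\big(\phi(A)-\overline{\phi(A)}\big)=(1-s)\int_B\phi(A)-s\int_{B^c}\phi(A)\le h(1-s)(1.44\,s+0.16)\le\frac{4h}9.
\]
Taking $B=[0,z]$ and $B=[z,h]$, we conclude that $|\psi_A'(z)|\le4h/9\le2/9$.
\end{proof}

Assume that $M$ is thin and that $\bar A\le1$. Define
\[
Y_A=\tfrac{27}{10}\nabla\psi_A,\qquad \beta_A=\sqrt{1-|Y_A|^2}.
\]
By \eqref{eq:thin} we have $|Y_A|\le3/5$, so $\beta_A$ takes values in $[4/5,1]$. The next lemma plays the role of the strict stability of large tubes in \cite{rv}. Unlike a bound on the second variation, it applies to all $A$ and not only to those close to a constant.

\begin{lemma}\label{lem:stable}
Let $M$ be thin and $0<\bar A\le1$. Then
\[
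\int_M\Big(\mu(\beta_A)\,G(A)+A\divv Y_A\Big)\ge2\al\int_MA,
\]
with equality only if $A=1$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\phi$ for $\phi(A)$ and $\kappa=27/10$. Consider the covariance
\[
c=\overline{A\phi}-\bar A\,\bar\phi=\frac1{2|M|^2}\int_M\!\int_M\big(A(y)-A(y')\big)\big(\phi(y)-\phi(y')\big)\,dy\,dy'.
\]
Since $\phi$ is a strictly increasing $1$-Lipschitz function of $A$, we have $c\ge\overline{(\phi-\bar\phi)^2}$, and $c=0$ only when $A$ is constant. From the definition of $Y_A$ and \eqref{eq:thin},
\[
\overline{A\divv Y_A}=\kappa c,\qquad
\overline{|Y_A|^2}\le\frac{\kappa^2}{\la_1(M)}\,\overline{(\phi-\bar\phi)^2}\le\frac{\kappa^2c}{4\pi^2}.
\]
Next, $\overline{\Psi(A)}=c-(1-\bar A)\bar\phi$, and so \eqref{eq:G} gives
\[
\overline{G(A)}=2\al\bar A+\al(1-\bar A)(1+\bar\phi)-\al c.
\]
Finally, $1-\beta_A=|Y_A|^2/(1+\beta_A)\le\frac59|Y_A|^2$ and $G\le9\al/4$. Hence
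\[
\mu(\beta_A)\,G(A)\ge G(A)-\tfrac{75}{32}\,\al\,|Y_A|^2.
\]
Putting these together, the mean of $\mu(\beta_A)G(A)+A\divv Y_A$ is at least
\[
2\al\bar A+\al(1-\bar A)(1+\bar\phi)+\Big(\kappa-\al-\frac{75\,\al\kappa^2}{128\,\pi^2}\Big)c.
\]
The coefficient of $c$ exceeds $2.7-1.862-0.806>0$. Also $1+\bar\phi>0$, because $\bar A>0$. The inequality follows, and equality requires $c=0$ and $\bar A=1$.
\end{proof}

For $E\subset M\times\rr^2$ and $y\in M$, let $E_y\subset\rr^2$ be the section of $E$ over $y$.

\begin{lemma}\label{lem:slice}
Let $M$ be thin, let $E$ have finite perimeter and $|E|\le|M|$, and put $A(y)=|E_y|$. Then
\[
P(E)\ge\int_M\Big(\beta_A(y)\,P(E_y)+A\divv Y_A\Big)\,dy.
\]
If $A$ is constant and equality holds, then $E=M\times F$ up to a null set, for some $F\subset\rr^2$.
\end{lemma}

\begin{proof}
Split the outer unit normal on the reduced boundary $\ptl^*E$ as $\nu=\nu_1+\nu_2$, with $\nu_1$ tangent to $M$ and $\nu_2$ tangent to $\rr^2$. By the slicing theorem for sets of finite perimeter and the coarea formula (see \cite[\S2]{bcf}), almost every section has finite perimeter, and
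\begin{equation}\label{eq:coarea}
\int_Mg(y)\,P(E_y)\,dy=\int_{\ptl^*E}g\,|\nu_2|
\end{equation}
for every continuous $g\ge0$ on $M$. Regard $Y_A$ as a vector field on $M\times\rr^2$. It is tangent to the boundary, so the divergence theorem gives
\[
\int_MA\divv Y_A=\int_E\divv Y_A=\int_{\ptl^*E}\langle Y_A,\nu_1\rangle.
\]
To justify this, approximate $\phi(A)$ boundedly and almost everywhere by smooth functions; the resulting smooth fields converge uniformly to $Y_A$. The inequality now follows from $\beta_A|\nu_2|+\langle Y_A,\nu_1\rangle\le1$.

If $A$ is constant, then $Y_A=0$, and equality means that $\nu_1=0$ almost everywhere. The characteristic function of $E$ then has zero derivative along $M$, which is connected.
\end{proof}

\begin{theorem}\label{thm:cluster}
Let $M$ be thin. Let $E_1,\dots,E_q\subset M\times\rr^2$ be disjoint sets of finite perimeter with $|E_i|\le|M|$, and let $E_0$ be the complement of their union. Then
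\[
\frac12\sum_{i=0}^qP(E_i)\ge\al\sum_{i=1}^q|E_i|.
\]
\end{theorem}

\begin{proof}
We may discard the null sets among the $E_i$. For $i\ge1$ put $A_i(y)=|(E_i)_y|$, and let $Y_i$ and $\beta_i$ be the associated field and weight. Apply Lemma~\ref{lem:slice} to each $E_i$ with $i\ge1$, and \eqref{eq:coarea} with $g=1$ to their union. Then apply Theorem~\ref{thm:planar} to almost every section, with the weights $\beta_i(y)$, and finally Lemma~\ref{lem:stable}. This gives
\begin{align*}
\sum_{i=0}^qP(E_i)&\ge\int_M\Big(P\big((E_0)_y\big)+\sum_{i=1}^q\beta_i(y)\,P\big((E_i)_y\big)\Big)\,dy+\sum_{i=1}^q\int_MA_i\divv Y_i\\
&\ge\sum_{i=1}^q\int_M\Big(\mu(\beta_i)\,G(A_i)+A_i\divv Y_i\Big)\ \ge\ 2\al\sum_{i=1}^q|E_i|.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Multiply all distances in $M\times\rr^2$ by $t=(|M|/v)^{1/2}$. Up to a dilation of the Euclidean factor, this only shrinks $M$. Wall densities are divided by $t$, and the bound on the volume of the cells becomes the volume of the rescaled $M$. By Lemma~\ref{lem:thin}, the rescaled $M$ is thin when $v$ is large. For $M=[0,h]$ it is thin as soon as $th\le1/2$, that is, when $v\ge4h^3$. So we may assume that $M$ is thin and $v=|M|$, and the bound to be proved is $\al$.

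Let $\{E_i\}$ be a partition with $|E_i|\le|M|$. Fix $R$ and $q$, and apply Theorem~\ref{thm:cluster} to the sets $E_i\cap T(R)$, $1\le i\le q$. Inside $T(R)$, the perimeter of their union is at most $\sum_{i>q}P(E_i;T(R))$. On the lateral boundary of $T(R)$, whose area is $2\pi R|M|$, their traces are disjoint. Hence
\[
W(R)+2\pi R\,|M|\ge\al\sum_{i\le q}|E_i\cap T(R)|.
\]
Letting $q\to\infty$ we get $W(R)\ge\al|T(R)|-2\pi R|M|$. As $|T(R)|=\pi R^2|M|$, this proves (1).

The products of $M$ with the regular hexagons of a tiling by unit areas have wall density $\al$. Conversely, let $\{E_i\}$ be periodic with wall density $\al$, and let $I$ index one cell from each orbit. Almost every section is a periodic partition of the plane. With the notation of the proof of Theorem~\ref{thm:cluster}, Lemma~\ref{lem:slice}, Corollary~\ref{cor:periodic} and Lemma~\ref{lem:stable} give
\begin{align*}
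\sum_{i\in I}P(E_i)&\ge\sum_{i\in I}\int_M\Big(\beta_i\,P\big((E_i)_y\big)+A_i\divv Y_i\Big)\\
&\ge\sum_{i\in I}\int_M\Big(\mu(\beta_i)\,G(A_i)+A_i\divv Y_i\Big)\ \ge\ 2\al\sum_{i\in I}|E_i|.
\end{align*}
The two ends are equal, and so all three inequalities are equalities. The third implies $A_i=1$, and hence $Y_i=0$ and $\beta_i=1$, for every $i$. The first then implies $E_i=M\times F_i$, where $\{F_i\}$ is a periodic partition of the plane into unit areas. The second says that this partition gives equality in \eqref{eq:periodic}. By Corollary~\ref{cor:periodic} it is a tiling by regular hexagons, and (2) is proved. \qed

\begin{remark}\label{rem:sharp}
A lower bound on $v$ is necessary. Two layers of hexagonal prisms of height $h/2$ divide the slab with wall density $\al(h/2v)^{1/2}+1/h$. This is less than $\al(h/v)^{1/2}$ when $v<\al^2(1-2^{-1/2})^2h^3=0.2971\ldots h^3$. So the best constant $v_0$ for the slab lies between $0.297\,h^3$ and $4h^3$; we do not determine it. Some hypothesis such as periodicity is needed in (2), because changing finitely many cells does not affect the wall density.
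\end{remark}

\begin{thebibliography}{99}

\bibitem{bcf} M.~Barchiesi, F.~Cagnetti and N.~Fusco, \emph{Stability of the Steiner symmetrization of convex sets}, J. Eur. Math. Soc. 15 (2013).

\bibitem{bcg} A.~Braides, S.~Conti and A.~Garroni, \emph{Density of polyhedral partitions}, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem{cdm} M.~Caroccia, K.~DeMason and F.~Maggi, \emph{On the emergence of almost-honeycomb structures in low-energy planar clusters}, arXiv:2501.05373.

\bibitem{cm} M.~Caroccia and F.~Maggi, \emph{A sharp quantitative version of Hales' isoperimetric honeycomb theorem}, J. Math. Pures Appl. 106 (2016).

\bibitem{clm} M.~Cicalese, G.~P.~Leonardi and F.~Maggi, \emph{Improved convergence theorems for bubble clusters. I. The planar case}, Indiana Univ. Math. J. 65 (2016).

\bibitem{cwv} S.~J.~Cox, D.~Weaire and M.~F.~Vaz, \emph{The transition from two-dimensional to three-dimensional foam structures}, Eur. Phys. J. E 7 (2002).

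\bibitem{ds} F.~Duzaar and K.~Steffen, \emph{Area minimizing hypersurfaces with prescribed volume and boundary}, Math. Z. 209 (1992).

\bibitem{ft43} L.~Fejes T\'oth, \emph{\"Uber das k\"urzeste Kurvennetz, das eine Kugeloberfl\"ache in fl\"achengleiche konvexe Teile zerlegt}, Math. Naturwiss. Anz. Ungar. Akad. Wiss. 62 (1943).

\bibitem{ft64} L.~Fejes T\'oth, \emph{What the bees know and what they do not know}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem{gonzalo} J.~Gonzalo, \emph{Soap bubbles and isoperimetric regions in the product of a closed manifold with Euclidean space}, arXiv:1312.6311.

\bibitem{hales} T.~C.~Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. 25 (2001), 1--22.

\bibitem{hs} T.~Hales and L.~Song, \emph{The truncated octahedral conjecture}, arXiv:2609.00997.

\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

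\bibitem{rv} M.~Ritor\'e and E.~Vernadakis, \emph{Large isoperimetric regions in the product of a compact manifold with Euclidean space}, Adv. Math. 306 (2017).

\bibitem{seo} J.~Seo, \emph{Large-volume fractional isoperimetry on products of closed manifolds and Euclidean spaces}, arXiv:2610.08556.

\bibitem{ttv} S.~Terracini, N.~Tzvetkov and N.~Visciglia, \emph{The nonlinear Schr\"odinger equation ground states on product spaces}, Anal. PDE 7 (2014).

\bibitem{kelvin} W.~Thomson (Lord Kelvin), \emph{On the division of space with minimum partitional area}, Philos. Mag. 24 (1887).

\bibitem{wp} D.~Weaire and R.~Phelan, \emph{A counter-example to Kelvin's conjecture on minimal surfaces}, Philos. Mag. Lett. 69 (1994).

\end{thebibliography}

\end{document}
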